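\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.72]{geometry}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degenerate equations with L\'evy white noise]{Porous media and
$p$-Laplace equations with L\'evy space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the porous media equation and the parabolic $p$-Laplace
equation, in the degenerate range, with additive pure-jump noise that
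is white in space and time. In every dimension $d$ we determine the
exact condition on the L\'evy measure under which function-valued
solutions exist. For $\alpha$-stable noise it reads $\alpha<1+2/d$ and
$\alpha<1+1/(d+1)$, respectively. Under this condition the solution is
unique in a class of finite relative energy, it is the limit of the
solutions driven by mollified noise, and it has a unique invariant
measure (modulo constants in the second case).
\end{abstract}

\maketitle

\section{Introduction}
Our object of study is the degenerate parabolic stochastic equation
\begin{equation}\label{eq:main}
du(t)+Au(t)\,dt=dL_t,\qquad u(0)=u_0,
\end{equation}
where $A$ is either the porous media operator $-\Delta(|u|^{p-2}u)$ on
a bounded domain of $\R^d$, or the $p$-Laplace operator
$-\div(|\nabla u|^{p-2}\nabla u)$ on the $d$-dimensional torus, with
$p>2$. The noise $L$ is a pure-jump L\'evy space-time white noise. It
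is a compensated sum of point masses $z\delta_y$, placed at Poisson
points of space-time, whose sizes $z$ are governed by a L\'evy measure
$\nu$. We ask for which $\nu$ the equation can be solved.

For the heat equation the answer is known. Unlike Gaussian white
noise, L\'evy white noise can produce function-valued solutions in
every dimension \cite{SLB,Chong}. Necessary and sufficient conditions
in the additive case are given in \cite{DH} for stable noise and in
\cite{CK} for general noise. These results rest on the representation
of the solution through the heat kernel, which has no counterpart for
\eqref{eq:main}. Equations with nonlinear leading part and jump noise
are instead treated by monotonicity methods (see e.g.
\cite{Gy,BM,BLZ,KoRi}). There the jumps of the forcing term must belong
to the Hilbert space in which $A$ is monotone, that is $W_2^{-1}$ for
porous media and $L_2$ for the $p$-Laplacian. A Dirac mass is never in
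$L_2$, and it is in $W_2^{-1}$ only if $d=1$. The deterministic theory
with measure data (see e.g. \cite{Pierre,BG}) requires noise of finite
variation, which excludes $\alpha$-stable noise with $\alpha\geq1$. We
know of no existence result for \eqref{eq:main} with white noise of
infinite variation, apart from the one-dimensional porous media
equation, which is variational and which we therefore leave aside.

Our results are the following. We show that \eqref{eq:main} has a
solution whose flux, $|u|^{p-2}u$ or $|\nabla u|^{p-2}\nabla u$, is
locally integrable if and only if
\begin{equation}\label{eq:cond}
\int_{|z|\leq1}\vartheta(z)\,\nu(dz)<\infty,\qquad
\vartheta(z):=
\begin{cases}
|z|^{1+2/d}, & \text{porous media, } d\geq3,\\
z^2\log(2+1/|z|), & \text{porous media, } d=2,\\
|z|^{1+1/(d+1)}, & p\text{-Laplace, } d\geq1.
\end{cases}
\end{equation}
The condition does not depend on $p$, and it involves neither the large
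jumps nor any symmetry or sign assumption. When it holds, the solution
is unique in the class of Definition \ref{def:sol} (Theorem
\ref{thm:wp}). It is the limit of the variational solutions driven by
mollified noise, with no renormalization and for every mollifier
(Theorem \ref{thm:moll}). Its law converges to a unique invariant
measure at the rate $t^{-1/(p-2)}$, uniformly in the initial datum
(Theorem \ref{thm:erg}). When \eqref{eq:cond} fails, there is no
solution even locally, whatever the nonlinearity (Theorem
\ref{thm:nec}). We do not treat multiplicative noise or $p<2$, and we
do not claim uniqueness among all distributional solutions.

As in the method of Da Prato and Debussche \cite{DPD}, we subtract from
$u$ an explicit process $Y$ that carries the singularities. The
solution of the linear equation is unsuitable, because the nonlinear
equation spreads a point mass in a different way. We take for $Y$ a
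compensated sum of Barenblatt solutions, one for each jump, modified
once they are no longer large. Since $A$ is not linear, $Y$ is not a
solution. We measure its defect by the gap in the Fenchel--Young
inequality, in the spirit of Brezis and Ekeland \cite{BE}. The main
observation is that this gap has finite expectation, although each
Barenblatt solution has infinite energy: the gap only sees
\emph{pairs} of distinct jumps, and these are independent.

For comparison, porous media equations with multiplicative Gaussian
white noise are solved in \cite{DGG} in dimension one, while the theory
of quasilinear singular equations (see e.g. \cite{GH}) requires a
non-degenerate operator.

Section \ref{sec:wp} proves well-posedness, given a family of
``profiles'' that describe the evolution of a single jump. Section
\ref{sec:erg} deals with mollified noise and invariant measures, and
Section \ref{sec:nec} with the necessity of \eqref{eq:cond}. In Section
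\ref{sec:app} we construct the profiles for the two equations, which
makes all results unconditional.

\subsection{Notation}
We write $|\cdot|_E$ for the norm of a Banach space $E$, and
$(\cdot,\cdot)$ for the pairing of a distribution with a test function.
The letter $N$ denotes constants that may change from line to line, and
$b\lesssim c$ means $b\leq Nc$. We set $q=p/(p-1)$ and, for vectors
$\xi,\eta$ and $r\geq0$,
\[
a(\xi):=|\xi|^{p-2}\xi,\qquad
g(\xi,\eta):=\frac{|\xi|^p}{p}+\frac{|\eta|^q}{q}-\xi\cdot\eta,\qquad
\psi(r):=\begin{cases}r^2,&r\leq1,\\ r^{p-1},&r>1.\end{cases}
\]
Thus $g\geq0$, with equality if and only if $\eta=a(\xi)$.

\section{Well-posedness}\label{sec:wp}
We treat the two equations together, and distinguish them by an index
$k$.
\begin{itemize}
\item $k=0$: $D\subset\R^d$ is a smooth bounded domain, $d\geq2$,
$H=W_2^{-1}(D)$, $V=L_p(D)$, $\Gamma=I$, $\Lambda=-\Delta$. The scalar
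product of $H$ is defined by the Dirichlet Laplacian.
\item $k=1$: $D=\R^d/\mathbb{Z}^d$, $d\geq1$, $H=L_2(D)$,
$V=W_p^1(D)$, $\Gamma=\Lambda=\nabla$.
\end{itemize}
In both cases $V\subset H\subset V'$ is an evolution triple. The
adjoint $\Gamma^*:L_q\to V'$ of $\Gamma:V\to L_p$ acts, in the sense of
distributions, as $-\Delta$ if $k=0$ and as $-\div$ if $k=1$. Thus
$Au=\Gamma^*a(\Gamma u)$.

Let $\mathcal{T}$ be the set of smooth functions on $\bar D$ that
vanish on the boundary, if there is one. Given an integrable function
$F$, we say that $w'+\Gamma^*F=0$ \emph{weakly} if
\[
(w(t)-w(s),f)+\int_s^t\!\!\int_D F\cdot\Lambda f=0
\qquad\forall f\in\mathcal{T},\quad s<t.
\]
If moreover $w\in C([s,t];H)\cap L_p(s,t;V)$ and
$F\in L_q((s,t)\times D)$, then the equation holds in $V'$ by density,
and
\begin{equation}\label{eq:energy}
|w(t)|_H^2+2\int_s^t\!\!\int_D F\cdot\Gamma w=|w(s)|_H^2 .
\end{equation}

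Let $\nu$ be a L\'evy measure on $\R\setminus\{0\}$, let $\mu$ be a
Poisson random measure on $\R_+\times D\times\R$ with intensity
$ds\,dy\,\nu(dz)$, and set
$\bar\mu:=\mu-1_{\{|z|\leq1\}}\,ds\,dy\,\nu(dz)$. Fix a nonnegative
$\rho\in C_c^\infty(\R^d)$ with integral one. For $\eps\in(0,1]$, let
$\delta_y^\eps$ be the function $\eps^{-d}\rho((\cdot-y)/\eps)$,
restricted to $D$ if $k=0$ and periodized if $k=1$. Let $\delta_y^0$ be
the Dirac mass at $y$. We define
\[
L^\eps_t(f):=\int_{(0,t]\times D\times\R}
z\,(\delta_y^\eps,f)\,\bar\mu(ds,dy,dz).
\]
The white noise in \eqref{eq:main} is $L=L^0$. In this section
$\eps\in[0,1]$ is arbitrary and is mostly omitted from the notation.
No constant in the estimates depends on it.

The Barenblatt solution of $u'+Au=0$ on $\R^d$ with initial datum
$z\delta_0$ is (see e.g. \cite{Vaz,DiB})
\begin{equation}\label{eq:bar}
U_z(t,x)=\frac{z}{r_z(t)^{d}}\,\Theta\Big(\frac{x}{r_z(t)}\Big),\qquad
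r_z(t)=(|z|^{p-2}t)^{1/\sigma},\quad \sigma=(d+k)(p-2)+2,
\end{equation}
where $\Theta\in C_c^k(\R^d)$ is nonnegative, has integral one, and
$\Theta(0)>0$.

By a \emph{family of profiles} we mean functions
$B=B^\eps_{y,z}(t,x)$ and $F=F^\eps_{y,z}(t,x)$, jointly measurable in
$(y,z,t,x)$ for each $\eps\in[0,1]$, with the following properties.
\begin{itemize}
\item[(P1)] On compact subintervals of $(0,\infty)$, the function $B$
is continuous in $H$ and $p$-integrable in $V$, and $F$ is
$q$-integrable. If $\eps>0$, this holds up to $t=0$. If $\eps=0$, then
$B(t)=U_z(t,\cdot-y)$ for all sufficiently small $t$. In both cases $F$
is integrable up to $t=0$, and
\[
(B(t),f)+\int_0^t\!\!\int_D F\cdot\Lambda f=z\,(\delta^\eps_y,f)
\qquad\forall f\in\mathcal{T},\quad t>0.
\]
\item[(P2)] There is a constant $K$ such that
$|F-a(\Gamma B)|\leq K(1\wedge|\Gamma B|)$.
\item[(P3)] For all $T,R>0$ there is a constant $N$ such that, for all
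$\eps$, $x\in D$ and $|z|\leq R$,
\[
\int_D\int_0^T\psi\big(|\Gamma B^\eps_{y,z}(t,x)|\big)\,dt\,dy
\leq N\vartheta(z).
\]
\end{itemize}
In this section and the next we assume \eqref{eq:cond}, and we fix a
family of profiles. Its existence is proved in Section \ref{sec:app}.

Fix $T>0$ and set $Q=(0,T)\times D$. For $R\geq1$, let $\Omega_R$ be
the event that $\mu$ has no atom with $s\leq T$ and $|z|>R$. Then
$\P(\Omega_R)\uparrow1$, and conditioning on $\Omega_R$ amounts to
restricting $\nu$ to $[-R,R]$. \emph{In all moment estimates and proofs
we may therefore assume, and do assume, that $\nu$ has bounded
support.}

\subsection{An estimate for Poisson integrals}
We shall use two elementary inequalities. The first one is
\begin{equation}\label{eq:mono}
(a(\zeta)-\eta)\cdot(\zeta-\xi)\geq
c\big(|\xi|^{p-2}|\zeta-\xi|^2+|\zeta-\xi|^p\big)-g(\xi,\eta),
\end{equation}
with $c=c(p)>0$. Indeed, the left-hand side equals
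$g(\zeta,\eta)+g(\xi,a(\zeta))-g(\xi,\eta)$. The term $g(\xi,a(\zeta))$
is the first-order Taylor remainder of $|\cdot|^p/p$ at $\zeta$, which
is comparable to $(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. The second one
is
\begin{equation}\label{eq:taylor}
g(\zeta+\xi,a(\zeta)+\eta)\lesssim
|\zeta|^{p-2}|\xi|^2+|\xi|^p+|\eta|^q .
\end{equation}
Here the left-hand side is the sum of $-\xi\cdot\eta$ and of the Taylor
remainders of $|\cdot|^p/p$ at $\zeta$ and of $|\cdot|^q/q$ at
$a(\zeta)$. The gradient of the last function is H\"older continuous of
order $q-1$.

\begin{lemma}\label{lm:key}
Let $\Pi$ be a Poisson measure with $\sigma$-finite intensity $\lambda$
on a space $E$, and let $E_0\subset E$ satisfy
$\lambda(E\setminus E_0)\leq M$. Let $\xi,\eta$ be measurable
vector-valued functions on $E$ such that
\[
|\eta-a(\xi)|\leq K(1\wedge|\xi|),\qquad
\kappa:=\int_E\psi(|\xi|)\,d\lambda<\infty.
\]
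Let $X$ and $G$ be the integrals of $\xi$ and $\eta$ with respect to
$\Pi-1_{E_0}\lambda$. Then, for every vector $\xi_0$,
\[
\E|X|^{p-1}+\E|G|\leq\gamma(\kappa),\qquad
\E\,g\big(\xi_0+X,a(\xi_0)+G\big)\leq\gamma(\kappa)\,(1+|\xi_0|^{p-1}).
\]
Here $\gamma$ is a finite increasing function with $\gamma(0+)=0$,
which depends only on $p$, $K$, $M$ and the dimension.
\end{lemma}
\begin{proof}
We allow $\gamma$ to change from line to line. The set
$E_1=\{|\xi|>1\}$ has measure at most $\kappa$. Let
$\xi_1,\dots,\xi_J$ be the values of $\xi$ at the atoms of $\Pi$ in
$E_1$, and write
\[
X=\sum_{i=1}^J\xi_i+\hat X,\qquad G=\sum_{i=1}^Ja(\xi_i)+\hat G .
\]
Up to additive constants of size at most $N(\kappa+\sqrt{M\kappa})$,
the variables $\hat X$ and $\hat G$ are the integrals of
$\xi1_{E\setminus E_1}$ and $\eta-a(\xi)1_{E_1}$ with respect to
$\Pi-\lambda$. Both integrands are bounded by $(K+1)(1\wedge|\xi|)$, so
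each cumulant of order at least two is at most a constant times
$\kappa$. Hence the absolute moments of $\hat X$ and $\hat G$ of orders
between $1$ and $p$ are at most $\gamma(\kappa)$. Moreover, $\hat X$ is
independent of $(J,\xi_1,\dots,\xi_J)$.

Since $|\xi|\leq|\xi|^{p-1}=\psi(|\xi|)$ on $E_1$, Mecke's formula
gives
\begin{equation}\label{eq:mecke}
\begin{aligned}
\E\,J^p\sum_{i\geq1}|\xi_i|^{p-1}&\leq\kappa\,\E(J+1)^p
\leq\gamma(\kappa),\\
\E\,J^p\sum_{i,j\geq1,\;i\neq j}|\xi_i|^{p-1}|\xi_j|
&\leq\kappa^2\,\E(J+2)^p\leq\gamma(\kappa).
\end{aligned}
\end{equation}
The first line yields the first assertion.

Let $\zeta$ be a longest vector among $\xi_0,\dots,\xi_J$, and let $m$
be the maximal length of the remaining ones ($m=0$ if $J=0$). Then
\[
|\xi_0+X-\zeta|\leq Jm+|\hat X|,\qquad
|a(\xi_0)+G-a(\zeta)|\leq Jm^{p-1}+|\hat G|.
\]
Both $|\zeta|^{p-2}m^2$ and $m^p$ are at most $|\zeta|^{p-1}m$.
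Therefore \eqref{eq:taylor} gives
\[
g\big(\xi_0+X,a(\xi_0)+G\big)\lesssim
J^p\!\!\sum_{i,j\geq0,\;i\neq j}\!\!|\xi_i|^{p-1}|\xi_j|
+|\hat X|^2\sum_{i\geq0}|\xi_i|^{p-2}+|\hat X|^p+|\hat G|^q .
\]
We conclude by taking expectations, using \eqref{eq:mecke} and the
independence of $\hat X$ from the $\xi_i$.
\end{proof}

For $n\in\mathbb{N}$, define
\[
(Y_n,X_n,G_n)(t):=\int_{(0,t)\times D\times\{|z|>1/n\}}
(B_{y,z},\Gamma B_{y,z},F_{y,z})(t-s)\,\bar\mu(ds,dy,dz),
\]
so that $X_n=\Gamma Y_n$. We apply Lemma \ref{lm:key} at a fixed point
$(t,x)$. By (P2), (P3) and \eqref{eq:cond}, there are numbers
$\gamma_n\to0$ such that, uniformly in $\eps$, $t\leq T$, $x$ and
$n<n'$,
\begin{gather}
\E\big(|X_n|^{p-1}+|G_n|+g(X_n,G_n)\big)\lesssim1,\label{eq:b1}\\
\E\big(|X_{n'}-X_n|^{p-1}+|G_{n'}-G_n|\big)\leq\gamma_n,\label{eq:b2}\\
\E\,g\big(\xi_0+X_{n'}-X_n,\;a(\xi_0)+G_{n'}-G_n\big)
\leq\gamma_n(1+|\xi_0|^{p-1}).\label{eq:b3}
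\end{gather}
Hence $X_n\to X$ in $L_{p-1}(\Omega\times Q)$ and $G_n\to G$ in
$L_1(\Omega\times Q)$, for certain random fields $X$ and $G$. There is
also a process $Y$ with $\Gamma Y=X$ such that
\begin{equation}\label{eq:Y}
\lim_{n\to\infty}\;\sup_{\eps}\,\sup_{t\leq T}\;
\E|Y_n(t)-Y(t)|_{L_1(D)}=0.
\end{equation}
For $k=0$ this is \eqref{eq:b2}. For $k=1$ it follows from
\eqref{eq:b2} and Poincar\'e's inequality, because the mean of $Y_n$ is
the L\'evy process $L(1)$ without its jumps of size at most $1/n$. By
(P1), Fubini's theorem and a passage to the limit, for every $t$ and
$f\in\mathcal{T}$ we have almost surely
\begin{equation}\label{eq:YG}
(Y(t),f)+\int_0^t\!\!\int_DG\cdot\Lambda f=L^\eps_t(f).
\end{equation}

\subsection{Finitely many jumps}
Fix $n$. Let $s_1<\dots<s_l$ be the times of the atoms of $\mu$ in
$(0,T)$ with $|z|>1/n$, and set $s_0=0$, $s_{l+1}=T$. We call a compact
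interval \emph{$n$-regular} if it is contained in some $(s_i,s_{i+1}]$.

Each of $Y_n$, $X_n$, $G_n$ is a finite sum minus a deterministic
compensator. The compensators of $X_n$ and $G_n$ are bounded on $Q$ by
(P3), because $|\Gamma B|+|F|\lesssim1+\psi(|\Gamma B|)$. So, on
$n$-regular intervals, we have $X_n\in L_p$ and $G_n\in L_q$, and by
(P1)
\begin{equation}\label{eq:between}
Y_n'+\Gamma^*G_n=b_n^\eps,\qquad
b_n^\eps:=-\int_{1/n<|z|\leq1}z\,\nu(dz)\int_D\delta_y^\eps\,dy .
\end{equation}
The compensator of $Y_n$ is bounded in $V$ and has a bounded derivative
in $V'$, hence it is continuous in $H$ on the whole of $[0,T]$.

\begin{lemma}\label{lm:fin}
Let $u_0\in H$. Almost surely there is a unique
$v_n\in C([0,T];H)\cap L_p(0,T;V)$ such that $v_n(0)=u_0$ and, weakly,
\begin{equation}\label{eq:vn}
v_n'+\Gamma^*\big(a(X_n+\Gamma v_n)-G_n\big)=0 .
\end{equation}
The map $u_0\mapsto v_n(t)$ is nonexpansive in $H$ and, uniformly in
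$n$,
\begin{equation}\label{eq:apriori}
\E\sup_{t\leq T}|v_n(t)|_H^2
+\E\int_Q\big(|X_n|^{p-2}|\Gamma v_n|^2+|\Gamma v_n|^p\big)
\lesssim1+|u_0|_H^2 .
\end{equation}
\end{lemma}
\begin{proof}
On an $n$-regular interval, \eqref{eq:vn} is covered by the classical
theory of monotone coercive equations (see e.g. \cite{KR}). For $k=1$
one works with functions of zero mean, since the mean is conserved. By
\eqref{eq:energy}, the $H$-distance between two solutions does not
increase on such intervals. By continuity it does not increase on
$[0,T]$, which gives uniqueness and nonexpansiveness.

For existence we need to restart the equation at $s=s_i$ from a given
$v_*\in H$. For small $\theta>0$, let $v^\theta$ be equal to $v_*$ on
$[s,s+\theta]$ and solve \eqref{eq:vn} on $[s+\theta,s_{i+1}]$. Let
$\phi\in C^\infty(\bar D)$. We apply \eqref{eq:energy} to
$v^\theta-\phi$, and \eqref{eq:mono} with $\xi=X_n+\Gamma\phi$ and
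$\eta=G_n$. This gives
\[
|v^\theta(t)-\phi|_H^2\leq|v_*-\phi|_H^2
+2\int_s^t\!\!\int_Dg(X_n+\Gamma\phi,G_n).
\]
The integrand is at most $g(X_n,G_n)+N(\phi)(1+|X_n|^{p-1}+|G_n|)$,
which is almost surely in $L_1(Q)$ by \eqref{eq:b1}. Since $\phi$ can
be chosen arbitrarily close to $v_*$, we get
$\sup_\theta|v^\theta(t)-v_*|_H\to0$ as $t\downarrow s$. For
$\theta'<\theta$, monotonicity implies
\[
\sup_{s\leq t\leq s_{i+1}}|v^{\theta'}(t)-v^\theta(t)|_H
\leq\sup_{s\leq t\leq s+\theta}|v^{\theta'}(t)-v_*|_H .
\]
Thus $v^\theta$ converges in $C([s,s_{i+1}];H)$ as $\theta\to0$. By
continuous dependence on the initial datum, the limit solves
\eqref{eq:vn} on $n$-regular intervals. This defines $v_n$ by induction
on $i$.

Now use \eqref{eq:energy} on $n$-regular intervals, together with
\eqref{eq:mono} for $\xi=X_n$ and $\eta=G_n$. By continuity we can add
up the resulting inequalities, and we obtain
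\[
|v_n(t)|_H^2+2c\int_0^t\!\!\int_D
\big(|X_n|^{p-2}|\Gamma v_n|^2+|\Gamma v_n|^p\big)
\leq|u_0|_H^2+2\int_Qg(X_n,G_n).
\]
Then \eqref{eq:apriori} follows from \eqref{eq:b1}. In particular
$v_n\in L_p(0,T;V)$ and the flux in \eqref{eq:vn} is integrable on $Q$,
so \eqref{eq:vn} holds weakly on $[0,T]$.
\end{proof}

We set $u_n:=Y_n+v_n$. By construction, $u_n(t)$ is a measurable
function of the atoms of $\mu$ with $s<t$ and $|z|>1/n$.

\subsection{General case}
\begin{defi}\label{def:sol}
A \emph{solution} on $[0,T]$ with initial datum $u_0\in H$ is a process
$u=Y+v$, where $v$ is a random element of
$C([0,T];H)\cap L_p(0,T;V)$ with the following properties. Almost
surely $v(0)=u_0$ and $v'+\Gamma^*(a(X+\Gamma v)-G)=0$ weakly, and for
every $R$
\[
\E\,1_{\Omega_R}\Big(\sup_{t\leq T}|v(t)|_H^2
+\int_Q\big(|X|^{p-2}|\Gamma v|^2+|\Gamma v|^p\big)\Big)<\infty .
\]
\end{defi}
The last integrand is comparable to
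$(a(\Gamma u)-a(\Gamma Y))\cdot(\Gamma u-\Gamma Y)$, so the condition
says that $u$ has finite energy relative to $Y$. A solution satisfies
$\Gamma u\in L_{p-1}(Q)$. By \eqref{eq:YG}, the equation for $v$ is
just the weak form of \eqref{eq:main}:
\[
(u(t),f)+\int_0^t\!\!\int_Da(\Gamma u)\cdot\Lambda f
=(u_0,f)+L^\eps_t(f),\qquad f\in\mathcal{T}.
\]

\begin{thm}\label{thm:wp}
For every $u_0\in H$ there exists a unique solution $u=Y+v$. It is
adapted to the filtration of $\mu$, and two solutions satisfy
$|u(t;u_0)-u(t;\tilde u_0)|_H\leq|u_0-\tilde u_0|_H$. If $\nu$ has
bounded support, then
\begin{equation}\label{eq:rate}
\E\sup_{t\leq T}|v(t)-v_n(t)|_H^2+\E\int_Q|\Gamma v-\Gamma v_n|^p
\lesssim\gamma_n(1+|u_0|_H^2).
\end{equation}
\end{thm}
\begin{proof}
\emph{Existence.} Let $n<n'$ and $w=v_{n'}-v_n$, and set
\[
\zeta=\Gamma u_{n'},\qquad\xi=\Gamma u_n+X_{n'}-X_n,\qquad
\eta=a(\Gamma u_n)+G_{n'}-G_n .
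\]
Then $w(0)=0$, $\Gamma w=\zeta-\xi$ and
$w'+\Gamma^*(a(\zeta)-\eta)=0$. By \eqref{eq:energy} on $n'$-regular
intervals, \eqref{eq:mono} and the continuity of $w$,
\[
\sup_{t\leq T}|w(t)|_H^2+\int_Q|\Gamma w|^p\lesssim\int_Qg(\xi,\eta).
\]
The field $\Gamma u_n$ depends only on the atoms with $|z|>1/n$, so it
is independent of $(X_{n'}-X_n,G_{n'}-G_n)$. We may thus use
\eqref{eq:b3} with $\xi_0=\Gamma u_n(t,x)$. Together with \eqref{eq:b1}
and \eqref{eq:apriori}, this gives
\[
\E\int_Qg(\xi,\eta)\leq\gamma_n\,\E\int_Q(1+|\Gamma u_n|^{p-1})
\lesssim\gamma_n(1+|u_0|_H^2).
\]
Hence $v_n$ converges to an adapted process $v$ that satisfies
\eqref{eq:rate}. It follows that $\Gamma u_n\to X+\Gamma v$ in
$L_{p-1}(\Omega\times Q)$, so $a(\Gamma u_n)\to a(X+\Gamma v)$ in
$L_1(\Omega\times Q)$, and we can pass to the limit in \eqref{eq:vn}.
The bound required in Definition \ref{def:sol} follows from
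\eqref{eq:apriori} and Fatou's lemma. Nonexpansiveness is inherited
from Lemma \ref{lm:fin}.

\emph{Uniqueness.} Let $Y+v$ and $Y+\tilde v$ be solutions with the
same initial datum, and set
\[
w=v-\tilde v,\qquad \Psi=a(X+\Gamma v)-a(X+\Gamma\tilde v),\qquad
h=|\Gamma v|+|\Gamma\tilde v|.
\]
Then $w'+\Gamma^*\Psi=0$ weakly, $\Psi\cdot\Gamma w\geq0$, and
$|\Psi|\lesssim|X|^{p-2}h+h^{p-1}$. We cannot apply \eqref{eq:energy}
directly, because $\Psi$ need not be $q$-integrable on any time
interval. We therefore average over the small jumps first.

By the transfer theorem \cite[Thm.~6.10]{Kal}, we may assume that
$(v,\tilde v)$ is a measurable function of $\mu$ and of an independent
uniform random variable. Let $\E_n$ be the conditional expectation
given that variable and the atoms with $|z|>1/n$. Then
$\E_nw\in C([0,T];H)\cap L_p(0,T;V)$, $\E_nw(0)=0$, and
$(\E_nw)'+\Gamma^*\E_n\Psi=0$ weakly.

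The field $X-X_n$ is independent of the conditioning, and by
\eqref{eq:b2} its moments of order at most $p-1$ are bounded uniformly
in $(t,x)$ and $n$. Since $(p-2)q\leq p-1$, H\"older's inequality gives
$\E_n(|X-X_n|^{p-2}h)\lesssim(\E_nh^p)^{1/p}$. Hence
\begin{equation}\label{eq:Psi}
|\E_n\Psi|\lesssim|X_n|^{p-2}\,\E_nh+(1+\E_nh^p)^{1/q}.
\end{equation}
In particular $\E_n\Psi$ is $q$-integrable on $n$-regular intervals,
and \eqref{eq:energy} holds for $\E_nw$ on them. Next, by the
Cauchy--Schwarz inequality,
\[
|X_n|^{p-2}(\E_nh)^2=\Big(\E_n\big(|X_n|^{\frac{p-2}2}h\big)\Big)^2
\lesssim\E_n\big(|X|^{p-2}h^2\big)+\E|X-X_n|^{p-2}\;\E_nh^2 .
\]
(This is a weighted bound of martingale $A_2$ type, cf. \cite{IK}.)
With \eqref{eq:Psi} it yields
\[
|\E_n\Psi|\,|\E_n\Gamma w|\lesssim\E_n\big(1+|X|^{p-2}h^2+h^p\big).
\]
The function inside the conditional expectation is integrable on
$\Omega\times Q$ and does not depend on $n$. The products
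$\E_n\Psi\cdot\E_n\Gamma w$ are therefore uniformly integrable. Adding
up \eqref{eq:energy} over $n$-regular intervals and using continuity,
we obtain
\[
\E|\E_nw(t)|_H^2=-2\,\E\int_0^t\!\!\int_D\E_n\Psi\cdot\E_n\Gamma w .
\]
By martingale convergence and Vitali's theorem we can let
$n\to\infty$. We get
\[
\E|w(t)|_H^2=-2\,\E\int_0^t\!\!\int_D\Psi\cdot\Gamma w\leq0,
\]
so that $w=0$.
\end{proof}

\section{Regularized noise and ergodicity}\label{sec:erg}
From now on we display the dependence on $\eps$, and write $u=u^0$. For
$\eps>0$, the noise $L^\eps$ is an $H$-valued L\'evy process, and the
equation has a unique variational solution, which is a Markov process
\cite{Gy}. This solution is $u^\eps$. Indeed, $u_n^\eps$ belongs to
$L_p(0,T;V)$ by (P1), so it is the variational solution driven by the
jumps with $|z|>1/n$. By It\^o's formula for the square of the norm,
these solutions converge to the one driven by $L^\eps$.

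Let $\cX:=L_1(D)+H$, with norm
$|w|_{\cX}=\inf\{|w_1|_{L_1}+|w_2|_H:\,w=w_1+w_2\}$. It is a separable
Banach space in which $H$ is dense, and $\cX=L_1(D)$ if $k=1$. We
denote by $S_t$ the solution semigroup of $u'+Au=0$ on $H$.

We shall use three classical properties of the deterministic equations
with bounded data (see e.g. \cite{Vaz,DiB}): the comparison principle,
the contraction property in $L_1$, and finite speed of propagation. If
$w'+Aw=b$ and $\tilde w'+A\tilde w=\tilde b$, with initial data in $H$
and $b,\tilde b\in L_\infty(D)$, then
\begin{equation}\label{eq:contr}
|w(t)-\tilde w(t)|_{\cX}\leq|w(0)-\tilde w(0)|_{\cX}+t\,|b-\tilde b|_H .
\end{equation}
To see this, write $w(0)-\tilde w(0)=w_1+w_2$. If all data are bounded,
compare $w$ and $\tilde w$ with the solution that starts from
$\tilde w(0)+w_2$ and has forcing $b$, using the contraction in $L_1$
and in $H$ respectively. In general, first apply to all data the heat
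semigroup, which is contractive in both norms, and then pass to the
limit in $H$.

Let $U_z^\eps$ be the solution of the deterministic equation on $\R^d$
with initial datum $z\eps^{-d}\rho(\cdot/\eps)$, and let $U_z^0=U_z$.
By scaling,
\[
U_z^\eps(t,x)=z\eps^{-d}\,U_1^1\big(|z|^{p-2}\eps^{-\sigma}t,x/\eps\big),
\]
and the same formula links $U_z$ to $U_1$. Since $d(p-2)<\sigma$, we
have $\rho\leq U_M(1,\cdot)$ for large $M$. The comparison principle
then gives, for all $\eps\in[0,1]$,
\begin{equation}\label{eq:sup}
|U_z^\eps(t,x)|\leq N|z|\,\varrho(t)^{-d}\,1_{\{|x|\leq N\varrho(t)\}},
\qquad\varrho(t):=\eps+r_z(t).
\end{equation}
By the theorems of Friedman and Kamin \cite{FK} for $k=0$, and of Kamin
and V\'azquez \cite{KV} for $k=1$, we have
$t^{d/\sigma}|U_1^1(t,x)-U_1(t,x)|\to0$ as $t\to\infty$, uniformly on
$\{|x|\leq Nt^{1/\sigma}\}$ for every $N$. In view of \eqref{eq:sup}
and of the scaling, this implies
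\begin{equation}\label{eq:KV}
\lim_{\eps\to0}|U_z^\eps(t)-U_z(t)|_{L_1(\R^d)}=0\qquad\forall t>0.
\end{equation}

\begin{thm}\label{thm:moll}
For every $u_0\in H$ and $t\geq0$, $u^\eps(t)$ converges to $u(t)$ in
$\cX$ in probability as $\eps\to0$.
\end{thm}
\begin{proof}
By \eqref{eq:Y} and \eqref{eq:rate}, we have
$\E|u^\eps(t)-u_n^\eps(t)|_{\cX}\to0$ as $n\to\infty$, uniformly in
$\eps\in[0,1]$. It is thus enough to prove that, for fixed $n$ and
almost surely, $u_n^\eps(t)\to u_n^0(t)$ in $\cX$ for every $t$.

By \eqref{eq:between} and \eqref{eq:vn}, we have
$(u_n^\eps)'+Au_n^\eps=b_n^\eps$ on $n$-regular intervals. The
functions $b_n^\eps$ are uniformly bounded and converge to $b_n^0$ in
$H$. So the claim holds on $[0,s_1]$. Let $(s,y,z)$ be the atom at time
$s=s_i$, and suppose that $u_n^\eps(s)\to u_n^0(s)$ in $\cX$. By (P1)
and the continuity of $v_n^\eps$, we have in $H$, as $t\downarrow0$,
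\[
u_n^\eps(s+t)\to u_n^\eps(s)+z\delta_y^\eps\quad(\eps>0),\qquad
u_n^0(s+t)-U_z(t,\cdot-y)\to u_n^0(s).
\]

Let $\phi\in C_c^\infty(D\setminus\{y\})$. By \eqref{eq:sup} and finite
speed of propagation, there is $t_0>0$ with the following property. For
$t\leq t_0$ and all small $\eps\geq0$, the function
$U_z^\eps(t,\cdot-y)$ is supported in a fixed small ball inside $D$, in
a neighbourhood of which $S_t\phi$ vanishes. Therefore
$S_t\phi+U_z^\eps(t,\cdot-y)$ solves $w'+Aw=0$ on $(0,t_0]$. We apply
\eqref{eq:contr} on $[t',t]$ and let $t'\downarrow0$. For small $t$ and
small $\eps\geq0$ this gives
\[
|u_n^\eps(s+t)-S_t\phi-U_z^\eps(t,\cdot-y)|_{\cX}
\leq|u_n^\eps(s)-\phi|_{\cX}+t\,|b_n^\eps|_H .
\]
Combining the cases $\eps>0$ and $\eps=0$ with \eqref{eq:KV}, we obtain
\[
\limsup_{\eps\to0}|u_n^\eps(s+t)-u_n^0(s+t)|_{\cX}
\leq2|u_n^0(s)-\phi|_H+2t\,|b_n^0|_H .
\]
By \eqref{eq:contr}, the same right-hand side bounds the upper limit at
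every time in $[s+t,s_{i+1}]$. We let $t\downarrow0$, and then
$\phi\to u_n^0(s)$ in $H$. This proves the claim on $(s_i,s_{i+1}]$,
and we conclude by induction on $i$.
\end{proof}

\begin{rmk}
The solution $u$ is defined without reference to $\rho$, and for
$\eps>0$ the process $u^\eps$ is characterized without reference to the
profiles. Hence $u$ depends on neither choice.
\end{rmk}

If $k=1$, the mean of $u$ is a L\'evy process, and adding a constant to
$u_0$ adds the same constant to $u$. We therefore set $\cX_0=\cX/\R$ if
$k=1$, and $\cX_0=\cX$ if $k=0$.

\begin{thm}\label{thm:erg}
The formula $P_t\varphi(u_0)=\E\varphi(u(t;u_0))$ extends by continuity
to a Feller Markov semigroup on $\cX_0$. This semigroup has a unique
invariant probability measure $\pi$. For every bounded Lipschitz
function $\varphi$ on $\cX_0$,
\[
\sup_{u_0\in\cX_0}\Big|P_t\varphi(u_0)-\int\varphi\,d\pi\Big|
\leq N\,t^{-1/(p-2)}\operatorname{Lip}(\varphi),\qquad N=N(p,D).
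\]
\end{thm}
\begin{proof}
Let $\eps>0$, $u_0,\tilde u_0\in H$, and
$w=u_n^\eps(\cdot\,;u_0)-u_n^\eps(\cdot\,;\tilde u_0)$. The jumps
cancel in $w$, so $|w(t)|_{\cX_0}\leq|u_0-\tilde u_0|_{\cX_0}$ by
\eqref{eq:contr}. We now use the superlinear dissipativity of $A$, as
is done in \cite{DRRW} for Wiener noise and in \cite{MZ} for $H$-valued
Poisson noise. If $k=1$ we may assume that $w$ has zero mean. Then
\[
\frac{d}{dt}|w|_H^2\leq-c\,|\Gamma w|_{L_p}^p\leq-c'|w|_H^p ,
\]
so that $|w(t)|_H\leq Nt^{-1/(p-2)}$. Letting $n\to\infty$, and then
$\eps\to0$, we obtain for all $\eps\in[0,1]$, almost surely,
\begin{equation}\label{eq:sync}
|u^\eps(t;u_0)-u^\eps(t;\tilde u_0)|_{\cX_0}
\leq|u_0-\tilde u_0|_{\cX_0}\wedge Nt^{-1/(p-2)} .
\end{equation}

The solution maps therefore extend to $\cX_0$, and \eqref{eq:sync} and
Theorem \ref{thm:moll} remain valid for the extensions. Let $P_t^\eps$
be the transition operators of $u^\eps$, and let $\varphi$ be bounded
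and Lipschitz. The functions $P_t^\eps\varphi$ have Lipschitz constant
at most $\operatorname{Lip}(\varphi)$ and converge pointwise to
$P_t\varphi$. We can thus let $\eps\to0$ in the identity
$P^\eps_{t+s}\varphi(u_0)=\E\,P_t^\eps\varphi(u^\eps(s;u_0))$, which
shows that $P_t$ is a Feller semigroup.

By \eqref{eq:sync}, the oscillation of $P_t\varphi$ is at most
$Nt^{-1/(p-2)}\operatorname{Lip}(\varphi)$. The same quantity then
bounds $|P_{t+s}\varphi(\tilde u_0)-P_t\varphi(u_0)|$ for all $s\geq0$
and all $u_0,\tilde u_0$. Hence the laws of $u(t;u_0)$ are Cauchy, as
$t\to\infty$, in the bounded Lipschitz metric, which is complete. Their
limit $\pi$ does not depend on $u_0$ and satisfies the stated estimate.
It is invariant by the Feller property, and the estimate excludes any
other invariant probability measure.
\end{proof}

\section{Necessity of the integrability condition}\label{sec:nec}
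In this section $\nu$ is an arbitrary L\'evy measure. We regard the
noise as the random distribution
$\dot L:f\mapsto\int zf(s,y)\,\bar\mu(ds,dy,dz)$ on
$(0,\infty)\times D$, and $\Gamma^*$ stands for $-\Delta$ or $-\div$.
No relation between $u$ and the flux $F$ is assumed.

\begin{thm}\label{thm:nec}
Assume that \eqref{eq:cond} fails. Then, almost surely, there is no
nonempty open set $O\subset(0,\infty)\times D$ on which
$\partial_tu+\Gamma^*F=\dot L$ holds in the sense of distributions for
some $u$ and $F$ with $u,\Gamma u,F\in L_1(O)$.
\end{thm}
\begin{proof}
It suffices to consider one small ball $O$ from a countable base, which
we regard as a subset of $\R^{1+d}$. Let $\chi\in C_c^\infty(O)$ be
equal to one on a smaller ball $O'$. Let $\Phi$ be the heat kernel on
$\R^{1+d}$, and set $\mathcal{K}=\Phi$ if $k=0$ and
$\mathcal{K}=\partial_{x_1}\Phi$ if $k=1$. With standard mollifiers
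$\phi_j$ on $\R^{1+d}$, define
\[
Z_j:=\mathcal{K}*\phi_j*(\chi\dot L).
\]

Suppose that $u$ and $F$ exist for a given realization of the noise.
Then
\[
\chi\dot L=\partial_t(\chi u)+\Gamma^*(\chi F)+f_0+\div f_1,
\]
where $f_0$ and $f_1$ are integrable and compactly supported, and
$f_1=0$ if $k=1$. Hence $Z_j$ is a finite sum of terms
$\mathcal{K}'*\phi_j*f$, where $f$ is integrable with compact support
and $\mathcal{K}'$ is one of $\Phi$, $\partial_{x_i}\Phi$,
$\partial_t\Phi$, $\partial_{x_i}\partial_{x_l}\Phi$. For $k=1$ we use
here that $\partial_{x_1}(\chi u)$ is integrable. The first two kernels
are locally integrable. Convolution with each of the last two is of
weak type $(1,1)$, by the parabolic Calder\'on--Zygmund theorem (see
e.g. \cite{FR}). So there is a finite $M$, depending on the realization
but not on $j$, such that $|Z_j|\leq M$ on at least half of $O'$.
Consequently
\begin{equation}\label{eq:contra}
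\inf_j\int_{O'}e^{-Z_j^2/2}>0 .
\end{equation}

We show that \eqref{eq:contra} has probability zero. Fix $(t,x)\in O'$
and $\lambda\neq0$. We have $|\E e^{i\lambda Z_j(t,x)}|=e^{-I_j}$,
where
\[
I_j=\iiint\Big(1-\cos\big(\lambda z\,\chi(s,y)\,
(\mathcal{K}*\phi_j)(t-s,x-y)\big)\Big)\,ds\,dy\,\nu(dz).
\]
By Fatou's lemma, for some $r_0>0$,
\[
\liminf_{j\to\infty}I_j\geq\int\!\int_0^{r_0}\!\!\int_{|y|<\sqrt r}
\big(1-\cos(\lambda z\,\mathcal{K}(r,y))\big)\,dy\,dr\,\nu(dz).
\]
Since $|\mathcal{K}(r,y)|\lesssim r^{-(d+k)/2}$, the argument of the
cosine is at most one in absolute value for $r\geq N|z|^{2/(d+k)}$,
with $N=N(\lambda)$. Moreover,
$\int_{|y|<\sqrt r}\mathcal{K}(r,y)^2\,dy$ is a positive multiple of
$r^{-d/2-k}$. For small $z$, the inner double integral is thus at least
a positive constant times
\[
z^2\int_{N|z|^{2/(d+k)}}^{r_0}r^{-d/2-k}\,dr\gtrsim\vartheta(z).
\]
As \eqref{eq:cond} fails, $I_j\to\infty$. Integrating the
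characteristic function of $Z_j(t,x)$ against the standard Gaussian
density, we get $\E e^{-Z_j(t,x)^2/2}\to0$. Hence
$\E\int_{O'}e^{-Z_j^2/2}\to0$, and \eqref{eq:contra} fails almost
surely.
\end{proof}

\section{Applications}\label{sec:app}
It remains to construct the profiles. We set
\[
\ell:=|z|^{1/(d+k)},\qquad\tau:=\ell^2,\qquad\text{so that}\qquad
r_z(t)=\ell\,(t/\tau)^{1/\sigma}.
\]
By \eqref{eq:bar}, $\tau$ is the time at which $\Gamma U_z$ has
decreased to size one. We follow the nonlinear flow up to that time,
and a non-degenerate flow afterwards. Note that
$\ell^{d+2}=\vartheta(z)$, except for the logarithm when $k=0$ and
$d=2$. In both constructions below, $B(t)$ is a piecewise continuous
$H$-valued function of $(y,z)$, so jointly measurable versions exist.

\subsection{Porous media equations}
Let $k=0$. For $t\leq\tau$ we set $B(t)=S_t(z\delta_y^\eps)$ and
$F=a(B)$. If $\eps=0$, this means
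$B(t)=S_{t-t_1}U_z(t_1,\cdot-y)$, where $t_1\leq t$ is so small that
$U_z(t_1,\cdot-y)$ is supported in $D$. The choice of $t_1$ is
immaterial. For $t>\tau$ we continue $B$ by the heat flow with
Dirichlet boundary conditions, and set $F=B$.

Let $W$ be equal to $|U_z^\eps|$ for $t\leq\tau$, and solve the heat
equation on $\R^d$ afterwards. By comparison,
$|B(t,x)|\leq W(t,x-y)$. We have $\int W(t,x)\,dx=|z|=\ell^d$. By
\eqref{eq:sup} and the usual bound for the heat kernel,
\[
W(t,x)\lesssim(t/\tau)^{-d/\sigma}\quad(t\leq\tau),\qquad
W(t,x)\lesssim(t/\tau)^{-d/2}\quad(t\geq\tau).
\]
In particular $|B|\lesssim1$ for $t\geq\tau$, which gives (P2). We use
$\psi(W)\leq W+W^{p-1}$ before time $\tau$, and $\psi(W)\lesssim W^2$
afterwards. Since $d(p-2)<\sigma$, we get
\[
\int_0^T\!\!\int_{\R^d}\psi(W)\lesssim
|z|\int_0^\tau(t/\tau)^{-d(p-2)/\sigma}\,dt
+|z|\int_\tau^{T\vee\tau}(t/\tau)^{-d/2}\,dt\lesssim\vartheta(z).
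\]
This proves (P3), and it shows that $F$ is integrable up to $t=0$. The
remaining parts of (P1) hold by construction. Writing $m=p-1$, we have
proved the following result.

\begin{coroll}
Let $m>1$ and $d\geq2$. The equation
$du=\Delta(|u|^{m-1}u)\,dt+dL$ on a smooth bounded domain of $\R^d$ has
a distributional solution with $|u|^m$ locally integrable if and only
if
\[
\int_{|z|\leq1}|z|^{1+2/d}\,\nu(dz)<\infty\quad(d\geq3),\qquad
\int_{|z|\leq1}z^2\log\frac1{|z|}\,\nu(dz)<\infty\quad(d=2).
\]
In that case Theorems \ref{thm:wp}, \ref{thm:moll} and \ref{thm:erg}
hold for the Dirichlet problem. For $\alpha$-stable noise,
$0<\alpha<2$, the condition is $\alpha<1+2/d$.
\end{coroll}

\subsection{The $p$-Laplace equation}
Let $k=1$, and let $\tilde a(\xi)=(1\vee|\xi|)^{p-2}\xi$. This function
is continuous and monotone, and
\[
|\tilde a(\xi)-a(\xi)|\leq1\wedge|\xi|,\qquad
\psi(|\xi|)\leq\tilde a(\xi)\cdot\xi .
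\]
Set $\tau'=\tau$ if $\eps\leq\ell$, and $\tau'=0$ otherwise. For
$t\leq\tau'$ we set $B(t)=S_t(z\delta_y^\eps)$, with the same
convention as above if $\eps=0$, and $F=a(\nabla B)$. For $t>\tau'$ we
let $B$ solve $B'=\div\tilde a(\nabla B)$, and set
$F=\tilde a(\nabla B)$. Then (P2) holds. The profile depends on $x$ and
$y$ only through $x-y$. Hence (P3) and the integrability of $F$ in (P1)
will follow from
\begin{equation}\label{eq:plap}
\int_0^\infty\!\!\int_D\psi(|\nabla B|)\,dx\,dt\lesssim\ell^{d+2},
\qquad|z|\leq R,
\end{equation}
where constants may depend on $R$. Recall that $|z|=\ell^{d+1}$.

Suppose first that $\eps\leq\ell$. For $t\leq\tau$ we have
$\varrho(t)\leq2\ell\lesssim1$, and
\begin{equation}\label{eq:supp}
|B(t)|\lesssim|z|\,\varrho(t)^{-d},\qquad
|\operatorname{supp}B(t)|\lesssim\varrho(t)^d .
\end{equation}
Indeed, as long as the radius $N\varrho(t)$ in \eqref{eq:sup} is less
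than $1/4$, the function $B$ is a periodized translate of $U_z^\eps$.
At all later times $\varrho(t)$ is comparable to one, and
$|B|\lesssim|z|$ by the maximum principle.

For $j\geq1$ let $t_j=2^{-j}\tau$ and $\varrho_j=\varrho(t_j)$. By
\eqref{eq:energy} and \eqref{eq:supp}, the integral of $|\nabla B|^p$
over $(t_j,2t_j)\times D$ is at most $Nz^2\varrho_j^{-d}$. The support
of $B$ in this set has measure at most $Nt_j\varrho_j^d$. By H\"older's
inequality,
\[
\int_{t_j}^{2t_j}\!\!\int_D|\nabla B|^{p-1}\lesssim
\big(|z|^{2(p-1)}\,t_j\,\varrho_j^{-d(p-2)}\big)^{1/p}
\leq|z|\,r_z(t_j)=2^{-j/\sigma}\ell^{d+2}.
\]
Here we used $\varrho_j\geq r_z(t_j)$, $t_j=|z|^{2-p}r_z(t_j)^\sigma$
and $\sigma-d(p-2)=p$. The support of $B$ in $(0,\tau)\times D$ has
measure at most $N\tau\ell^d=N\ell^{d+2}$. Since
$\psi(r)\leq1_{\{r>0\}}+r^{p-1}$, summation over $j$ shows that the
interval $(0,\tau)$ contributes at most $N\ell^{d+2}$ to
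\eqref{eq:plap}.

Finally, $|B(\tau')|_H^2\lesssim z^2\ell^{-d}=\ell^{d+2}$. This follows
from \eqref{eq:supp} if $\eps\leq\ell$, and from
$|z\delta_y^\eps|_H^2\lesssim z^2\eps^{-d}$ if $\eps>\ell$. By
\eqref{eq:energy},
\[
\int_{\tau'}^\infty\!\!\int_D\psi(|\nabla B|)\leq
\int_{\tau'}^\infty\!\!\int_D\tilde a(\nabla B)\cdot\nabla B
\leq\tfrac12|B(\tau')|_H^2\lesssim\ell^{d+2}.
\]
This proves \eqref{eq:plap}. The rest of (P1) holds by construction,
and we obtain the following result.

\begin{coroll}
Let $p>2$ and $d\geq1$. The equation
$du=\div(|\nabla u|^{p-2}\nabla u)\,dt+dL$ on the $d$-dimensional torus
has a distributional solution with $u$ and $|\nabla u|^{p-1}$ locally
integrable if and only if
\[
\int_{|z|\leq1}|z|^{\frac{d+2}{d+1}}\,\nu(dz)<\infty .
\]
In that case Theorems \ref{thm:wp}, \ref{thm:moll} and \ref{thm:erg}
hold. For $\alpha$-stable noise the condition is
$\alpha<(d+2)/(d+1)$.
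\end{coroll}

\end{document}
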